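\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\title{Trace Reconstruction of Trimmed and Mutated Genes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $O(n^2)$ traces suffice, and $\Omega(n^2/\log n)$ are necessary, to reconstruct an arbitrary DNA string of length $n$ in the trimming, mutation, and extension model of Bhardwaj, Pevzner, Rashtchian, and Safonova. For $M$ random strings, we show that the number of traces needed is $\Theta(Mn\log 2M)$. We also improve the upper bound for the one-sided model from $O(n^3)$ to the optimal $O(n)$.
\end{abstract}

\maketitle

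\section{Introduction}

Given a string $x$ of length $n$, called the \textit{seed}, a \textit{trace} of $x$ is produced by trimming a random number of letters from each end, mutating what remains, and attaching a random string of random length to each end. For instance, \texttt{GATTACA} could be trimmed to \texttt{ATTAC}, mutated to \texttt{ATCAC}, and extended to \texttt{CCATCACG}. We would like to know how many independent traces it takes to recover $x$.

To be precise, fix an alphabet $\Sigma$ of size $q\ge2$, a mutation rate $\ep\in[0,1-1/q)$, and $\delta\in(0,1/2)$. Let $t\ge0$ be an integer. Choose $(I,J)$ uniformly from
\[
D=\{(i,j)\in\Z^2:0\le i\le j\le n\},
\]
and choose $L$ and $R$ uniformly from $\{0,\dots,t\}$, all three choices being independent. Change each letter of $x_{I+1}\cdots x_J$, independently with probability $\ep$, to a uniformly random different letter, and call the result the \textit{core}. The trace consists of $L$ uniform letters, then the core, then $R$ uniform letters. Let $T(n,t)$ be the least number of traces from which a randomized algorithm, knowing the parameters, can output $x$ with probability at least $1-\delta$ for every $x\in\Sigma^n$.

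This model was introduced by Bhardwaj, Pevzner, Rashtchian, and Safonova \cite{BPRS}, under the name $\mathrm{Extend}_t(\mathrm{Mutate}_\ep(\mathrm{Trim}))$. It describes how a D gene appears in the antibodies of an individual, and it is the most realistic of their sequence of models for such genes. Trace reconstruction is better known for the deletion channel \cite{BKKM}, where the worst case has recently been shown to be quasipolynomial \cite{BVW} but not polynomial \cite{OA}.

Mandalapu, Charan, Rameshwar, and Weinberger \cite{MCRW} studied three of the simpler models of \cite{BPRS}, all without mutations (see also the thesis \cite{Cav}). We know of no earlier result on $T(n,t)$. Keeping only the traces of length $n+2t$ gives the easy bound $O(n^2(t+1)^2\log n)$.

In this paper, we determine $T(n,t)$ up to a factor of $\log n$. Throughout, $n$ is large, $c_0>0$ is a constant depending on $q$ and $\ep$, and implied constants may depend on $q,\ep$, and $\delta$. All of our algorithms run in polynomial time.

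\begin{theorem}\label{worst}
Let $q\ge3$ and $\ep>0$. Then $T(n,t)=O(n^2)$ and $T(n,t)=\Omega(n^2/\log n)$, uniformly for $t\le e^{c_0n}$.
\end{theorem}

We do not know which of the two bounds is closer to the truth. The difficulty in the upper bound is that the traces of a nearly periodic seed cannot be aligned. We avoid aligning them by using products of centered letters. Such a product has mean zero as soon as one of its letters falls outside the core, so the wrong alignments contribute either nothing or something that we can compute and subtract.

A variant of the problem, also posed in \cite{BPRS}, has several seeds, as an individual has several D genes. Each trace then comes from a uniformly chosen seed. We solve this variant in the average case, where the seeds are independent and uniform in $\Sigma^n$.

\begin{theorem}\label{average}
Let $q\ge2$, $\ep\ge0$, and $M,t\le e^{c_0n}$. The number of traces needed to recover a set of $M$ random seeds with probability at least $1-\delta$ is $\Theta(Mn\log 2M)$.
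\end{theorem}

The same method handles the three models of \cite{MCRW}. In TrimSuffixAndExtend, one chooses $J$ uniformly from $\{0,\dots,n\}$ and replaces the letters after $x_J$ by uniform letters. In $\mathrm{SuffixExtend}_t(\mathrm{TrimSuffix})$, one instead deletes those letters and appends $R$ uniform letters. In TrimAndExtend, one chooses $(I,J)$ uniformly from $D$ and replaces the letters outside $x_{I+1}\cdots x_J$ by uniform letters.

\begin{theorem}\label{simple}
Let $q\ge2$. In each of these three models, with or without mutations, the number of traces needed is $\Theta(n)$, both in the worst case and in the average case.
\end{theorem}

For the first model without mutations, this is proved in \cite{MCRW}. For the second, \cite{MCRW} gives the bounds $\Omega(n)$ and $O(n^3)$ and leaves the correct order open. For the third, \cite{MCRW} states that the answer is $\Theta(n^2)$. Theorem \ref{simple} shows that the lower bound in that statement is incorrect. In short, a fraction of order $1/n$ of the traces visibly contain $x_2\cdots x_{\lfloor n/2\rfloor}$, and a constant proportion of those have also kept $x_1$.

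The paper is organized as follows. In Section 2, we set up notation and prove the lower bound in Theorem \ref{worst}. In Section 3, we prove the upper bound. In Section 4, we prove Theorems \ref{average} and \ref{simple}. In Section 5, we show that the hypothesis $q\ge3$ in Theorem \ref{worst} is needed: for binary seeds and $t\ge\log n$, the answer is $\Theta(n^2t/\log n)$.

\section{A Warmup: the Lower Bound in Theorem 1}

We write $X\lesssim Y$ for $X=O(Y)$, and $c$ denotes a positive constant that may change from line to line. We put $w_{a,b}=w_a\cdots w_b$, and $\|\cdot\|$ is the maximum norm. Set
\[
\rho=1-\frac{\ep q}{q-1},\qquad \gamma=\frac{\rho^2}{4}\Big(1-\frac1q\Big),\qquad \kappa=2\gamma^2,\qquad c_0=\frac{\kappa}{100},
\]
and fix a positive integer $A$ with $\sum_{\ell\ge A}e^{-\kappa\ell}\le\delta/100$. Mutating a letter is the same as keeping it with probability $\rho$ and otherwise replacing it by a uniform letter.

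An algorithm may extend a trace in both directions by uniform letters of its own. We index the result as $(y_k)_{k\in\Z}$ so that the core is $y_{I+1,J}$. Thus the algorithm sees $y$ up to an unknown shift. Given $I,J,L,R$, the $y_k$ are independent. For $a\in\Sigma$, let $\xi(a)$ be the vector with coordinates $\xi_b(a)=1_{a=b}-1/q$, $b\in\Sigma$. Then
\begin{equation}\label{mean}
\E[\xi(y_k)\mid I,J,L,R]=\begin{cases}\rho\,\xi(x_k)&\text{if }I<k\le J,\\0&\text{otherwise.}\end{cases}
\end{equation}
A \textit{window} is a substring of $y_{I-L-n+1,\,J+R+n}$, that is, of the trace with $n$ letters added on each side. Its \textit{offset} is $s$ if it begins at index $s+1$. A trace has at most $3n+2t$ windows of each length, and every substring of $y_{1,n}$ is a window.

Two strings of length $\ell$ \textit{match} if they coincide in at least $(1/q+\gamma)\ell$ places. They are \textit{close} if they coincide in at least $(1/q+3\gamma/\rho)\ell$ places. Every string is close to itself.

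\begin{lemma}\label{match}
Let $v,w,z$ be strings of length $\ell$.
\begin{enumerate}
\item[(a)] If the events $v_i=w_i$ are independent and have probability $1/q$, then $v$ and $w$ match with probability at most $e^{-\kappa\ell}$. They can be made to match by changing three letters with probability $\lesssim e^{-\kappa\ell}$.
\item[(b)] A mutated copy of $v$ is close to $v$ with probability at least $1-e^{-\kappa\ell}$.
\item[(c)] Let $v$ and $z$ be fixed and close. Obtain $w$ by mutating $v$ and replacing at most $\gamma\ell$ specified letters by uniform letters. Then $w$ matches $z$ with probability at least $1-e^{-\kappa\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of coincidences is $\ell/q$ in (a), is $(1/q+4\gamma/\rho)\ell$ in (b), and is at least $(1/q+3\gamma)\ell-\gamma\ell$ in (c). Apply Hoeffding's inequality. Lowering the threshold by $3$ in (a) costs a factor of at most $e^{12\gamma}$.
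\end{proof}

We use Bernstein's inequality in the following form. Let $f$ be a random vector of bounded dimension with $\|f\|\lesssim1$ and $\E\|f\|^2\lesssim V$, and let $\bar f$ be the average of $N$ independent copies. Then for each constant $\eta>0$,
\begin{equation}\label{bern}
\Prob\big[\|\bar f-\E f\|>\eta V\big]\lesssim e^{-cNV}.
\end{equation}

\medskip

We now prove the lower bound, for any $q\ge2$ and $\ep>0$. Let $0$ and $1$ be two letters, and let $\mu$ and $\mu'$ be the laws of a trace of $0^{n-1}1$ and of $10^{n-1}$. We write these laws in closed form and bound
\[
\chi^2=\sum_w\frac{(\mu(w)-\mu'(w))^2}{\mu'(w)}
\]
directly, as Chase \cite{Ch} does for the deletion channel. Relative entropy is at most $\chi^2$, so by Pinsker's inequality the laws of $N$ traces are within total variation distance $\sqrt{N\chi^2/2}$. Hence $T(n,t)\gtrsim1/\chi^2$.

We write the concatenation of independent random strings as a product of their laws, and extend this product bilinearly. Let $P_0$ and $P_1$ be the laws of a mutated $0$ and a mutated $1$, and let $U$ be the law of a uniform letter. Put
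\[
S=\frac1{t+1}\sum_{l=0}^tU^l,\qquad \nu_k=SP_0^kS,\qquad d_k=S\big(P_0^{k-1}P_1-P_1P_0^{k-1}\big)S.
\]
For $1\le k\le n$, each of our two seeds has $n+1-k$ substrings of length $k$, exactly one of which contains the $1$. Since $\ep>0$, the laws $P_0$ and $P_1$ are within a constant factor of each other. Therefore, pointwise,
\[
\mu-\mu'=\frac1{|D|}\sum_{k=1}^nd_k,\qquad |d_k|\lesssim\nu_k,\qquad \mu'\gtrsim\frac1{|D|}\sum_{k=1}^n(n+1-k)\nu_k.
\]
By Cauchy--Schwarz, omitting the terms with $\nu_k(w)=0$,
\begin{equation}\label{chi}
\chi^2\lesssim\frac1{n^2}\sum_w\sum_{k=1}^n\frac{d_k(w)^2}{(n+1-k)\nu_k(w)}\lesssim\frac1{n^2}\sum_{k=1}^n\frac{\|d_k\|_1}{n+1-k}.
\end{equation}
As $\|d_k\|_1\le2$, we get $T(n,t)\gtrsim n^2/\log n$.

\section{Proving the Upper Bound in Theorem 1}

In this section, all windows have length $n$. Let $m=n-(J-I)$ be the number of letters trimmed. Each value of $m$ arises from $m+1$ pairs $(I,J)$.

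\subsection{Obtaining Templates}

In this subsection, we find a bounded list of strings, one of which resembles $x$. We will use the list to recognize traces with a nearly complete core.

Define the \textit{overhang} at offset $s$ by
\[
h_s=\min\big(n,\ \max(I-s,\ s+n-J)\big).
\]
Either the first $h_s$ or the last $h_s$ letters of $y_{s+1,s+n}$ lie outside the core, and so are uniform. Note that $h_s\ge m/2$ and $h_s\ge\min(|s|,n)$. So for $h<n$, at most $(2h+1)^3$ triples $(I,J,s)$ have $h_s\le h$. Also, a trace has at most $3n+2t$ windows with $h_s=n$, and $t\le e^{c_0n}$. It follows that for $0\le K\le n$, summing over the windows of one trace,
\begin{equation}\label{over}
\sum_se^{-\kappa h_s/2}\lesssim1\qquad\text{and}\qquad\E\sum_{s:\,h_s\ge K}e^{-\kappa h_s/2}\lesssim\frac{e^{-cK}}{n^2}.
\end{equation}

Call two strings of length $n$ \textit{$K$-similar} if, for every $\ell\in[K,n]$, their prefixes of length $\ell$ match and their suffixes of length $\ell$ match. Call $z\in\Sigma^n$ \textit{good} if, for every $\ell\in[A,n]$, its prefix and suffix of length $\ell$ are close to those of $x$.

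\begin{lemma}\label{templates}
From $O(n^2)$ traces one can compute a list of strings which, with probability at least $1-\delta/4$, has $O(1)$ members and contains a good string.
\end{lemma}

\begin{proof}
Take two batches of $Cn^2$ traces. List every window of the first batch that is $A$-similar to a window of the second.

If $C$ is large, each batch contains a trace with $m=0$, except with probability $\delta/100$. Take the first such trace in each batch. Their windows $z$ and $w$ at offset $0$ are independent mutated copies of $x$. By Lemma \ref{match}(b),(c) and the choice of $A$, the string $z$ is good and $A$-similar to $w$, except with probability $4\delta/100$.

By Lemma \ref{match}(a), windows from different traces with overhangs $h$ and $h'$ are $A$-similar with probability $\lesssim e^{-\kappa\max(h,h')}\le e^{-\kappa(h+h')/2}$. (This is trivial if $\max(h,h')<A$.) By \eqref{over} with $K=0$, the expected length of the list is $O(1)$. Markov's inequality finishes the proof.
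\end{proof}

We now fix such a list, call its members \textit{templates}, and work with fresh traces.

\subsection{The First and Last Few Letters}

In this subsection, we show how to find any bounded number of letters of $x$.

\begin{lemma}\label{few}
Let $q\ge3$ and $1<u<n$. From $N$ traces one can find $x_1$, $x_u$, and $x_n$, except with probability $\lesssim e^{-cN/n^2}$.
\end{lemma}

\begin{proof}
Call a window \textit{plausible} if its letters in places $1,u,n$ can be chosen so as to make it $A$-similar to a template. This property does not depend on those three letters. Let
\[
f=\sum_{s\text{ plausible}}\xi(y_{s+1})\otimes\xi(y_{s+u})\otimes\xi(y_{s+n}).
\]
By \eqref{mean}, a term has conditional mean zero unless $I<s+1$ and $s+n\le J$, which forces $s=0$ and $m=0$. In that case the window is plausible with probability at least $1/2$, by Lemma \ref{match}(c). Hence
\[
\E f=\beta\,\xi(x_1)\otimes\xi(x_u)\otimes\xi(x_n),\qquad\beta\gtrsim n^{-2}.
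\]
By Lemma \ref{match}(a), the windows at $s$ and $s'$ are both plausible with conditional probability $\lesssim e^{-\kappa\max(h_s,h_{s'})}$. So \eqref{over} gives
\[
\E\|f\|^2\lesssim\E\Big(\sum_se^{-\kappa h_s/2}\Big)^2\lesssim n^{-2}.
\]
The entry of $\E f$ at $(x_1,x_u,x_n)$ is $\beta(1-1/q)^3$. Every other entry is at most $\beta(1-1/q)/q^2$, which is smaller by $\gtrsim n^{-2}$ since $q\ge3$. By Chebyshev's inequality, the largest entry of the average of $f$ over $O(n^2)$ traces is the correct one with probability at least $2/3$. Repeat this and take a majority vote.
\end{proof}

\subsection{Finishing the Proof}

Applying Lemma \ref{few} to every $u$ would take $n^2\log n$ traces. In this subsection, we remove the logarithm by also using traces with $m>0$, with weight about $1/m$.

\begin{lemma}\label{next}
Let $q\ge2$. There is a constant $K_1$ such that the following holds for $K_1\le K<n/2$. Given the first $K$ and last $K$ letters of $x$, one can find $x_{K+1}$ from $N$ traces, except with probability $\lesssim K^{-cN/n^2}+e^{-n}$.
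\end{lemma}

\begin{proof}
Put $u=K+1$ and $k=\lfloor\gamma K/2\rfloor$. We take $K_1$, and hence $k$, sufficiently large. For each $s\in\Z$ we define a weight at each end of $y_{s+1,s+n}$.

At the left end, let $\psi_s=1/\ell$, where $\ell\in[1,k]$ is least such that $y_{s+1,s+\ell'}$ matches $x_{1,\ell'}$ for all $\ell'\in[\ell,k]$. Let $\psi_s=0$ if there is no such $\ell$.

At the right end, call $s$ a \textit{candidate} if $y_{s+n-\ell,s+n-1}$ matches $x_{n-\ell,n-1}$ for all $\ell\in[A,k]$. Let $\phi_s=1$ if $s$ is a candidate and, whichever letter is substituted for $y_{s+n}$, no $s'\in(s+A,s+2k]$ is a candidate. Otherwise let $\phi_s=0$. Any two $s\in[-k,k]$ with $\phi_s=1$ differ by at most $A$, so there are at most $A+1$ of them.

The product $\phi_s\psi_s$ depends only on the letters with indices in $[s+1,s+k]$ or $[s+n-k,s+n+2k]$, and it does not depend on $y_{s+n}$. Since $k<u<n-k$, it does not depend on $y_{s+u}$ either. Define
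\[
g_s=\phi_s\,\psi_s\,\xi_{x_n}(y_{s+n})\,\xi(y_{s+u}),\qquad G=\sum_{s:\,h_s\le k}g_s.
\]
Then $\|G\|\le A+1$. The algorithm cannot compute $G$, as it does not know the overhangs. We first estimate the moments of $G$, and then find an observable substitute.

\smallskip
\noindent\textit{The mean.} If $h_s\le k$, then $|s|\le k$ and $I<s+u\le J$. If $s>0$, then $s+n>J$, so $g_s$ has conditional mean zero. Thus \eqref{mean} gives
\begin{equation}\label{tri}
\E G=\sum_{j=0}^kb_j\,\xi(x_{u-j}),\qquad b_j=\rho\,\E\big[1_{h_{-j}\le k}\,\phi_{-j}\,\psi_{-j}\,\xi_{x_n}(y_{n-j})\big].
\end{equation}
The numbers $b_j$ depend only on $x_{1,k}$ and $x_{n-2k,n}$, which are known. By simulating polynomially many traces of any string with these ends, we compute every $b_j$ to within $n^{-4}$, except with probability $e^{-n}$. So the only unknown in \eqref{tri} is $x_u$.

We claim that
\begin{equation}\label{signal}
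b_0\gtrsim\frac{\log K}{n^2}.
\end{equation}
Pairs $(I,J)$ with $J<n$ contribute zero to $b_0$. When $J=n$, the factor $\xi_{x_n}(y_n)$ is independent of the others and has mean $\rho(1-1/q)>0$. Suppose that $J=n$ and $I\le\gamma k/2$. By Lemma \ref{match}(c), except with probability $2\delta/100$, the offset $0$ is a candidate and $\psi_0\ge1/(A+\lceil I/\gamma\rceil)$. For $A<s'\le2k$, the letters $y_{n+1,s'+n-1}$ are uniform, so $s'$ is a candidate for some value of $y_n$ with probability at most $e^{-\kappa\min(s'-1,k)}$. These probabilities sum to at most $\delta/100+2ke^{-\kappa k}$. Hence $\E[\phi_0\psi_0\mid I,J]\gtrsim1/(I+1)$. Summing over $I$ gives \eqref{signal}.

\smallskip
\noindent\textit{The second moment.} Fix $(I,J)$ with $m\ge1$, and fix $s$ with $h=h_s\le k$. Recall that $h\ge m/2$. If $h=I-s$, then $y_{s+1,s+h}$ is uniform, so $\psi_s\le2/m$ except with probability $e^{-\kappa h}$. If $h=s+n-J$, then the $h-1$ letters preceding $y_{s+n}$ are uniform, so $\phi_s=0$ except with probability $\lesssim e^{-\kappa h}$. Each value of $h$ occurs for at most two $s$. Therefore $\|G\|\le2(A+1)/m$, except with probability $\lesssim e^{-\kappa m/2}$. Since $G=0$ when $m>2k$,
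\begin{equation}\label{second}
\E\|G\|^2\lesssim\frac1{n^2}\sum_{m=0}^{2k}\frac{m+1}{(m+1)^2}\lesssim\frac{\log K}{n^2}.
\end{equation}

\smallskip
\noindent\textit{An observable substitute.} If no window is $K$-similar to a template, put $F=0$. Otherwise, let $s^*$ be the offset of the leftmost such window, and let $F$ be $\sum_{|s-s^*|\le2K}g_s$ with each coordinate truncated to $[-A-1,A+1]$. The algorithm can compute $F$. Consider three events.
\begin{enumerate}
\item[(i)] We have $m\le2k$, and no window is $K$-similar to a template. Since $2k\le\gamma K$, Lemma \ref{match}(c) applies to the good template and the window at offset $0$. So this event has probability $\lesssim K^2e^{-\kappa K}/n^2$.
\item[(ii)] A window with overhang at least $K$ is $K$-similar to a template. By Lemma \ref{match}(a) and \eqref{over}, this has probability $\lesssim e^{-cK}/n^2$.
\item[(iii)] We have $m<2K$, and $g_s\ne0$ for some $s$ with $|s|\le3K$ and $h_s>k$. For such $s$, one of $y_{s+1,s+k}$ and $y_{s+n-k,s+n-1}$ is uniform, and both must pass a matching test. So this has probability $\lesssim K^3e^{-\kappa k}/n^2$.
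\end{enumerate}
Suppose that none of these occurs. If no window is $K$-similar to a template, then $m>2k$ and $F=G=0$. Otherwise $h_{s^*}<K$, so $|s^*|<K$ and $m<2K$. The range of summation then contains $[-k,k]$ and lies in $[-3K,3K]$, so again $F=G$. Hence $\Prob[F\ne G]\lesssim e^{-cK}/n^2$.

It follows that $F$ also satisfies \eqref{second}, and that $\|\E F-\E G\|\le b_0/10$. By \eqref{bern} and \eqref{signal}, we have $\|\bar F-\E F\|\le b_0/10$, except with probability $\lesssim K^{-cN/n^2}$. Subtracting from $\bar F$ our estimates of the terms $j\ge1$ in \eqref{tri} leaves a vector within $3b_0/10$ of $b_0\,\xi(x_u)$. Its largest coordinate is at $x_u$.
\end{proof}

Take $N=Cn^2$ with $C$ large. Lemma \ref{few} gives the first and last $K_1$ letters of $x$, except with probability $\delta/4$. Then, for each $K$ with $K_1\le K<n/2$ in turn, Lemma \ref{next} and its mirror image give $x_{K+1}$ and $x_{n-K}$. We use the same $N$ traces for every $K$. Until a mistake is made, the statistics computed are those attached to the true ends of $x$, so a union bound applies. The probability of a mistake is $\lesssim\sum_{K\ge K_1}K^{-cC}+ne^{-n}$, which is less than $\delta/4$ for large $C$ and $n$. Together with Lemma \ref{templates}, this proves Theorem \ref{worst}.

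\section{Remaining Proofs}

In this section, we prove Theorems \ref{average} and \ref{simple}. Both rest on the following lemma, which extends a known block of the seed to the right. Its algorithm is a version of the Prefix-Filtered Mode decoder of \cite{MCRW} that tolerates mutations. Growing a gene outward from a frequent block is also the strategy of the heuristic in \cite{SP}.

\begin{lemma}\label{extend}
Let $y$ be generated from $x\in\Sigma^n$ as in Section 2, except that $(I,J)$ need not be uniform in $D$. Let $0\le a\le b\le n$, with either $a=b=0$ or $b-a\gtrsim n$. Suppose that
\[
\Prob[J=j]\lesssim1/n\ \text{ for all }j,\qquad\Prob[I\le a,\ J=j]\gtrsim1/n\ \text{ for }b\le j\le n.
\]
Each of $N$ independent samples is such a $y$ with probability $p$, and is otherwise blank. An algorithm is given $n,N,p$, the block $x_{a+1,b}$, and the letters $y_{a+1},y_{a+2},\dots$ of each sample in which $y_{a+1,b}$ matches that block. Then it can find $x_{b+1,n}$, without being told its length, except with probability $\lesssim e^{-cNp/n}$.
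\end{lemma}

\begin{proof}
We may assume that $Np\ge n$. For $b<u\le n+1$, let $E_u$ be the event that the sample is not blank, that $y_{a+1,b}$ matches $x_{a+1,b}$, and that $y_{u-\ell,u-1}$ matches $x_{u-\ell,u-1}$ for all $\ell\in[A,u-1-a]$. Put
\[
f_u=1_{E_u}\,\xi(y_u),\qquad V_u=p(n+2-u)/n.
\]
The algorithm can compute $f_u$ once it knows $x_{a+1,u-1}$.

If $J=j<u$, we apply Lemma \ref{match}(a) with $\ell=\min(u-1-j,\,u-1-a)$. Either $\ell=u-1-j$ or $\ell\gtrsim n$, so summing over $j$ gives $\E\|f_u\|^2\le\Prob[E_u]\lesssim V_u$.

The event $E_u$ does not involve $y_u$. So $\E f_{n+1}=0$, while for $u\le n$,
\[
\E f_u=\rho\,\Prob[E_u,\ I<u\le J]\,\xi(x_u).
\]
By Lemma \ref{match}(c), a sample with $I\le a$ and $J\ge u$ satisfies $E_u$ with probability at least $1/2$. Hence there is a constant $\eta>0$ such that, for $u\le n$, the coordinate of $\E f_u$ at $x_u$ is at least $4\eta V_u$ and the others are negative.

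By \eqref{bern}, we have $\|\bar f_u-\E f_u\|\le\eta V_u$ for all $u$, except with probability $\lesssim\sum_ue^{-cNV_u}\lesssim e^{-cNp/n}$. At step $u$, the algorithm stops if every coordinate of $\bar f_u$ is less than $2\eta p/n$, and otherwise appends the letter with the largest coordinate. It then finds every letter and stops at $u=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
We begin with the lower bound. Say that a trace \textit{hits} a seed if it comes from that seed and has $I<J=n$. This has probability $r\le2/(Mn)$. Take $N\le\alpha Mn\log2M$ traces, and let $Z$ be the number of seeds never hit. Then $\E Z=M(1-r)^N\ge M(2M)^{-4\alpha}$, and $\operatorname{Var}Z\le\E Z$ because $(1-2r)^N\le(1-r)^{2N}$. Therefore
\[
\Prob[Z=0]\le\min\Big(\frac1{\E Z},\,Nr\Big)\le\min\Big(\frac{(2M)^{4\alpha}}M,\ 2\alpha\log2M\Big),
\]
which tends to $0$ with $\alpha$, uniformly in $M$. The last letter of a seed that is never hit is uniform given everything else. With probability $1-o(1)$ the seeds have distinct prefixes of length $n-1$, so the set of seeds determines this letter. The probability of success is thus at most $\Prob[Z=0]+1/q+o(1)$, which is less than $1-\delta$ for small $\alpha$.

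For the upper bound, take three batches of $N=\lceil CMn\log2M\rceil$ traces, and consider windows of length $\ell=\lfloor n/10\rfloor$. Regard the seeds as additional traces, whose windows are their substrings of length $\ell$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{align}
\begin{gathered}
\text{windows of different traces match only if}\\
\text{they have the same seed and the same offset.}
\end{gathered}
\end{equation}
Indeed, identify $\Sigma$ with $\Z/q\Z$ and extend each seed to $\Z$ by uniform letters. Each $y$ is then its seed plus noise that is independent of the seeds. For $d\ne0$, the differences $x_k-x_{k+d}$ are independent and uniform, and so are the differences between two seeds at any shift. Thus Lemma \ref{match}(a) applies to each forbidden pair. There are at most $e^{3c_0n}$ windows in all, and $e^{6c_0n-\kappa\ell}=o(1)$.

Next we find a block of each seed. Let $w$ be a window in the first batch, with seed $x$ and offset $s$. For $1\le i\le\ell$, average over the second batch the vector $\xi$ of the $i$th letter after the window that matches $w$, counting $0$ if there is no such window. Write $u=s+\ell+i$. Under \eqref{align}, this is the average of $1_E\,\xi(y_u)$, where $E$ is the event that the trace comes from $x$ and has a window at offset $s$ that matches $w$. Given the seeds and the first batch, this vector has second moment at most $1/M$. Its mean is zero if $u\notin[1,n]$, and otherwise is
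\[
\rho\,\Prob[E,\ I<u\le J]\,\xi(x_u).
\]
Put $\eta=\rho/64$. For large $C$, \eqref{bern} and a union bound show that, with probability $1-o(1)$, all these averages are within $\eta/M$ of their means.

\textit{Accept} $w$ if, for every $i$, the largest coordinate of the average is at least $2\eta/M$. In that case, the largest coordinates spell the block $x_{s+\ell+1,s+2\ell}$. Moreover, each index $u$ of the block has $u(n+1-u)/|D|=\Prob[I<u\le J]\ge\eta$, so the block is at distance $\gtrsim n$ from both ends of $x$.

With probability $1-o(1)$, every seed has an accepted window. Indeed, let $s=\lfloor n/3\rfloor$. By Lemma \ref{match}(b), each trace has probability $\gtrsim1/M$ of coming from $x$ and having its window at offset $s$ close to $x_{s+1,s+\ell}$. So the first batch contains such a window for every seed, except with probability $Me^{-cN/M}$. Since $\Prob[I\le s,\ J\ge s+2\ell]\ge1/4$, Lemma \ref{match}(c) shows that each of the $\ell$ means for this window has a coordinate of size at least $\rho/(16M)=4\eta/M$.

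Finally, go through the accepted windows in order. Skip a window if its block occurs in a string already output. Otherwise, extend the block in both directions using the third batch, by Lemma \ref{extend} with $p=1/M$ and its mirror image, and output the result. By \eqref{align}, the windows that match the block are exactly those the lemma asks for, and a block of one seed occurs in no other. So only the first accepted block of each seed is extended, and these blocks are chosen independently of the third batch. One of the $2M$ extensions fails with probability $\lesssim M(2M)^{-cC}$, which is less than $\delta/2$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
In each model, a trace keeps $x_n$ with probability at most $2/n$, so the lower bound above applies with $M=1$. It remains to prove the upper bound for every $x$. In these models the indices of $y$ are known.

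In the two one-sided models, $I=0$ and $J$ is uniform. So Lemma \ref{extend} applies with $a=b=0$ and $p=1$, whatever the value of $t$.

In TrimAndExtend, put $a=\lfloor n/3\rfloor$ and $b=\lfloor2n/3\rfloor$. Each $u\in(a,b]$ has $\Prob[I<u\le J]\gtrsim1$. By \eqref{mean} and \eqref{bern}, a plurality vote among $n$ traces finds all of $x_{a+1,b}$, except with probability $\lesssim ne^{-cn}$. Lemma \ref{extend} and its mirror image find the rest of $x$ from $O(n)$ further traces.
\end{proof}

\section{Binary Seeds}

Over two letters, a uniform letter is the average of a mutated $0$ and a mutated $1$. This lets the random extensions hide the ends of the seed, and the number of traces then grows with $t$.

\begin{proposition}
Let $q=2$, $\ep>0$, and $t\le e^{c_0n}$. Then
\[
\frac{n^2(t+1)}{\log n}\lesssim T(n,t)\lesssim n^2+\frac{n^2t}{\log n}.
\]
\end{proposition}

\begin{proof}
In the notation of Section 2, we now have $P_1=2U-P_0$, so
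\[
d_k=2SP_0^{k-1}(US-S)-2(SU-S)P_0^{k-1}S.
\]
Since $US-S=SU-S=(U^{t+1}-U^0)/(t+1)$, we get $\|d_k\|_1\le8/(t+1)$. The lower bound follows from \eqref{chi}.

For the upper bound, write the letters as $\pm1$. Section 3 used $q\ge3$ only at the end of the proof of Lemma \ref{few}. For $q=2$, that proof finds the product $x_1x_ux_n$, and with the middle factor omitted it finds $x_1x_n$. So $O(n^2)$ traces give any bounded number of interior letters, and give $(x_1,x_n)$ up to sign. Running the rest of the algorithm for both signs, we obtain two strings, one of which is $x$. We choose between them with fresh traces. If they differ at an interior letter, we find that letter. So suppose that they differ only in their first and last letters.

Suppose that $x_1x_ux_{n-1}=x_2x_{u+1}x_n$ for some $u\in[2,n-2]$. This then holds for both strings, with opposite common values. Repeat the proof of Lemma \ref{few} with places $1,u,n-1$ instead of $1,u,n$. Only $s=0$ and $s=1$ contribute to the mean, and they do so with the same sign. So $O(n^2)$ traces reveal the common value. The same works, without the middle factor, if $x_1x_{n-1}=x_2x_n$. If none of these equalities holds, then $x_2=\dots=x_{n-1}$ and $x_1=-x_n$. Up to a global sign, our two strings are then $(+,\dots,+,-)$ and $(-,+,\dots,+)$.

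To tell these apart, let $v_1v_2\cdots$ be the trace read from its actual first letter and extended on the right by uniform letters. Call a string \textit{positive} if it matches the all-plus string. Let $\theta=1/\ell$, where $\ell\in[1,n/2]$ is least such that $v_{n-\ell'+1,n}$ is positive for all $\ell'\in[\ell,n/2]$. Let $\theta=0$ instead if there is no such $\ell$, or if $v_{2,\ell'+1}$ fails to be positive for some $\ell'\in[A,n/2]$. Put
\[
f=v_1\theta,\qquad V=\frac{\log n}{(t+1)n^2}.
\]

Since $\theta$ does not involve $v_1$, only traces with $L=0$ and a nonempty core contribute to $\E f$. Substrings that avoid the minus sign, or have length one, contribute equally for the two strings. For each $m\le n-2$, one substring remains. Its conditional mean is $\rho\,\E\theta\ge0$ for the first string and $-\rho\,\E\theta$ for the second. For the second string and $m\le\gamma n/4$, Lemma \ref{match}(c) gives $\theta\ge1/(A+\lceil m/\gamma\rceil)$ with probability at least $1/2$. Summing over $m$, the two values of $\E f$ differ by $\gtrsim V$.

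Given $L$ and $m$, the letters $v_{2,L}$ are uniform, so $\theta\ne0$ with probability $\lesssim e^{-\kappa\min(L,n/2)}$. If $L<m/2$, then the last $\lfloor m/2\rfloor$ letters of $v_{1,n}$ are also uniform, so $\theta\le2/m$ except with probability $\lesssim e^{-\kappa m/2}$. Whether or not $L<m/2$, we obtain
\[
\E[f^2\mid L,m]\lesssim\frac{e^{-cL}}{(m+1)^2}+e^{-\kappa n/2}.
\]
Averaging over $L$ and $m$ gives $\E f^2\lesssim V$. We can estimate both means by simulation, and by \eqref{bern}, $O(1/V)$ traces decide between them.
\end{proof}

\end{document}
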